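\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ppath}{p_{\mathrm{path}}}
\newcommand{\pcyc}{p_{\mathrm{cyc}}}

\title{A Short Proof of a Stronger Superlinear Lower Bound\\
for Monochromatic Path Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A conjecture of Gy\'arf\'as from 1989 asserted that $r$ monochromatic
paths always suffice to partition an $r$-edge-coloured complete graph.
Li and Wang recently refuted it with a random colouring that needs
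$(1-o(1))r\log\log r$ paths. We give a short, self-contained proof of
their theorem. The colouring is explicit, and its analysis consists of
the pigeonhole principle and one count of injections. The same proof
raises the lower bound to $\Omega(r\sqrt{\log r})$, for both paths and
cycles.
\end{abstract}

\section{Introduction}

How many monochromatic paths does it take to partition the vertices of
an edge-coloured complete graph? With two colours, two paths are enough,
as Gerencs\'er and Gy\'arf\'as~\cite{GG} observed. For more colours,
Gy\'arf\'as~\cite{Gyarfas} proposed the following answer in 1989.

\begin{conjecture}\label{conj}
Every complete graph whose edges are coloured with $r$ colours has a
vertex partition into $r$ or fewer monochromatic paths.
\end{conjecture}

Write $\ppath(r)$ for the least $\ell$ such that every
$r$-edge-coloured complete graph has a vertex partition into at most
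$\ell$ monochromatic paths, and $\pcyc(r)$ for the corresponding number
for cycles. A single vertex counts as a path and as a cycle, and a
single edge also counts as a cycle. Thus $\ppath(r)\le\pcyc(r)$. The
survey~\cite{Survey} describes the history of both parameters.

The upper bound $\pcyc(r)=O(r^2\log r)$ is due to Erd\H{o}s,
Gy\'arf\'as, and Pyber~\cite{EGP}. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy,
and Szemer\'edi~\cite{GRSS} lowered it to $100r\log r$ for complete
graphs whose order is large in terms of $r$. Pokrovskiy~\cite{Pok}
confirmed Conjecture~\ref{conj} for $r=3$ and showed that $\pcyc(r)>r$
whenever $r\ge3$. Conjecture~\ref{conj} was refuted by Li and
Wang~\cite{LW}, whose main theorem states that
\begin{equation}\label{eq:LW}
\ppath(r)\ge(1-o(1))\,r\log\log r.
\end{equation}
Liu and Wu~\cite{LiuWu} then showed that the conjecture already fails
for $r=4$. In this paper we give a simpler proof of~\eqref{eq:LW},
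which yields a bound of larger order.

\begin{theorem}\label{thm:main}
As $r\to\infty$, we have
$\ppath(r)\ge\left(\frac18-o(1)\right)r\sqrt{\log_2 r}$.
In particular, $\ppath(r)\ge r\log\log r$ for all sufficiently large
$r$.
\end{theorem}

We keep two ideas of Li and Wang, in the form they take in the bipartite
construction of~\cite[Section~4]{LW}. The first is to label vertices by
injections from classes to colours. The second is to set aside the few
classes at which many colours are used, and to count the labels that
avoid the colours used at the other classes. Two further ingredients are
classical: parts of rapidly increasing size, as in the example showing
that $r$ paths may be necessary (see~\cite{EGP}), and the proper
edge-colouring of a complete graph by sums in a cyclic group.

The new point is how these are combined. Each part has a small palette
of its own for its edges to larger parts, while one large palette is
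shared by the insides of all parts. The argument then takes place in a
single part. This removes the exceptional graph and Vizing's theorem,
the concentration inequalities, the passage to matchings, and the dyadic
averaging that are used in~\cite{LW}. The price is that our graphs have
superpolynomially many vertices in terms of $r$, whereas polynomially
many suffice in~\cite{LW}.

The proof also shows that the examples can be arbitrarily large, and
that too few paths miss a fixed proportion of the vertices. The next
statement strengthens Theorems~1.3 and~1.4 of~\cite{LW}.

\begin{theorem}\label{thm:uncovered}
There is a function
$\ell(r)=\left(\frac18-o(1)\right)r\sqrt{\log_2 r}$ with the following
property. For each sufficiently large $r$ and infinitely many $n$, the
edges of $K_n$ can be $r$-coloured so that any fewer than $\ell(r)$
vertex-disjoint monochromatic paths miss at least $n/r$ vertices.
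\end{theorem}

S\'ark\"ozy and Selkow~\cite{SS} studied the variant in which each part
is a single vertex or a connected monochromatic $d$-regular graph. Let
$p_d(r)$ be the resulting partition number. Li and Wang proved the
analogue of~\eqref{eq:LW} for $p_d(r)$, and this improves in the same
way.

\begin{proposition}\label{prop:regular}
As $r\to\infty$, we have
$p_d(r)\ge\left(\frac18-o(1)\right)r\sqrt{\log_2 r}$ uniformly in
$d\ge2$.
\end{proposition}

Section~\ref{sec:overview} sketches the argument, and
Section~\ref{sec:complete} contains all the proofs, which use no outside
results. Section~\ref{sec:conclusion} discusses the remaining gap.

\section{Proof overview}\label{sec:overview}

We use $2kq$ colours to force $k^2q/4$ paths, where $k$ is about
$\sqrt{\log_2 r}$ and $q$ is about $r/(2k)$.

\medskip
\noindent\textbf{Step 1: Constructing the colouring.}
Classes of equal size are grouped into layers $L_1,\ldots,L_k$, each
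$2^{k+3}$ times as large as the one before. Every vertex has a residue
modulo $kq$, which governs its edges inside its layer, and a label,
which governs its edges to higher layers. A monochromatic path inside a
layer sees at most two residues. Any other monochromatic path alternates
between one layer and a single class above it.

\medskip
\noindent\textbf{Step 2: Analysing one layer.}
Given fewer than $k^2q/4$ paths, some $L_j$ is the lowest layer of fewer
than $kq/4$ of them. The paths inside $L_j$ miss at least half of the
residues. Once fewer than $k$ heavy classes are set aside, the paths
going up from $L_j$ miss at least a $2^{-k}$ proportion of the labels.
Residues and labels are independent, so a $2^{-k-1}$ proportion of $L_j$
can be reached only from the heavy classes and the lower layers. These
are too small to cover it.

\section{The complete-graph case}\label{sec:complete}

\subsection{Construction and basic properties}

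Let $r\ge2^9$, and set
$$
k=\left\lfloor\sqrt{\log_2 r}\right\rfloor-2,\qquad
q=\left\lfloor\frac r{2k}\right\rfloor,\qquad
b=2^{k+3},\qquad
m=k(b+b^2+\cdots+b^k).
$$
Since $r\ge2^{(k+2)^2}=2^{k+4}b^k\ge8k^2b^k\ge4km$, we have $q\ge2m$.
Put
$$
\ell(r)=\frac{k^2q}{4}=\left(\frac18-o(1)\right)r\sqrt{\log_2 r}.
$$
Let $\Phi$ be the set of all injections $[m]\hookrightarrow[q]$, and let
$T$ be any positive multiple of $kq|\Phi|$.

\begin{construction}\label{con}
Take disjoint \emph{classes} $V_1,\ldots,V_m$ of size $T$, and group them
into \emph{layers} $L_1,\ldots,L_k$, where $L_j$ is the union of $kb^j$
classes. A layer is \emph{above} those of smaller index. Give each vertex
$v$ a \emph{residue} $z_v\in\mathbb Z_{kq}$ and a \emph{label}
$\phi_v\in\Phi$, so that within each class all pairs in
$\mathbb Z_{kq}\times\Phi$ occur equally often. Colour each edge $uv$ of
the complete graph on $V_1\cup\cdots\cup V_m$ as follows.
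\begin{enumerate}
\item If $u$ and $v$ lie in the same layer, use the \emph{inner colour}
$z_u+z_v\in\mathbb Z_{kq}$.
\item If $u\in L_j$ and $v$ lies in a class $V_a$ above $L_j$, use the
\emph{cross colour} $(j,\phi_u(a))\in[k]\times[q]$.
\end{enumerate}
\end{construction}

Inner and cross colours are distinct, and there are $2kq\le r$ colours
in all. By a \emph{piece} we mean a connected monochromatic subgraph,
possibly a single vertex.

\begin{lemma}\label{lem:pieces}
Let $P$ be a piece, and let $L_j$ be the lowest layer that it meets.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P$ lies inside $L_j$, then its vertices have at most two
different residues.
\item Otherwise, $P$ has colour $(j,c)$ for some $c\in[q]$, and all its
edges join $L_j$ to one and the same class above $L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a walk of inner colour $s$, the residues alternate between some
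$z$ and $s-z$. This gives~(i). In~(ii), some edge of $P$ goes up from
$L_j$, so $P$ has a colour $(j,c)$, and every edge of $P$ joins $L_j$ to
a higher layer. The neighbours of a vertex $u\in L_j$ in this colour all
lie in one class, because $\phi_u(a)=c$ holds for at most one $a$. As
$P$ is connected, this class is the same for all $u\in V(P)\cap L_j$.
\end{proof}

\subsection{A set with few neighbours and the proof of
Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:key}
Let $\mathcal P$ be a family of fewer than $k^2q/4$ pieces. Then there
are disjoint vertex sets $U$ and $S$ with $|U|\ge2|S|+2T$ such that,
whenever a vertex $u\in U$ lies in a piece $P\in\mathcal P$, the
neighbourhood of $u$ in $P$ is a nonempty subset of $S$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, some $L_j$ is the lowest layer of fewer
than $kq/4$ members of $\mathcal P$. Let $Z$ be the set of residues that
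occur on members of $\mathcal P$ lying inside $L_j$. For each class
$V_a$ above $L_j$, let $C_a$ be the set of $c\in[q]$ such that some
member of $\mathcal P$ has an edge of colour $(j,c)$ meeting $V_a$.
Lemma~\ref{lem:pieces} gives
$$
|Z|<\frac{kq}2\qquad\text{and}\qquad\sum_a|C_a|<\frac{kq}4.
$$
Call a class $V_a$ above $L_j$ \emph{heavy} if $|C_a|>q/4$, and
\emph{light} otherwise. Let $S$ be the union of the heavy classes and
the layers below $L_j$, and let
$$
U=\{u\in L_j:\ z_u\notin Z,\text{ and }\phi_u(a)\notin C_a
\text{ for every light class }V_a\}.
$$

Suppose that $u\in U$ lies in $P\in\mathcal P$. Since $z_u\notin Z$, the
piece $P$ does not lie inside $L_j$. Hence $u$ has a neighbour in $P$,
and $P$ has a cross colour. A neighbour of $u$ in $P$ therefore lies
either below $L_j$ or in a class $V_a$ above $L_j$. In the second case
the edge has colour $(j,\phi_u(a))$, so $\phi_u(a)\in C_a$ and $V_a$ is
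heavy. In both cases the neighbour belongs to $S$.

It remains to compare the sizes. At most $k-1$ classes are heavy, so
\begin{equation}\label{eq:S}
|S|+T\le k(1+b+\cdots+b^{j-1})T\le2kb^{j-1}T.
\end{equation}
To count $U$, take $\phi\in\Phi$ uniformly at random and reveal the
values $\phi(a)$ for the light classes $V_a$ one at a time. Given the
earlier values, $\phi(a)$ is uniform on a set of size at least
$q-m\ge q/2$, so it falls in $C_a$ with probability at most
$2|C_a|/q\le1/2$. By convexity, $1-x\ge4^{-x}$ for $0\le x\le1/2$. Thus
the proportion of labels with $\phi(a)\notin C_a$ for every light class
$V_a$ is at least
$$
\prod_{V_a\text{ light}}\left(1-\frac{2|C_a|}{q}\right)
\ge4^{-2\sum_a|C_a|/q}\ge2^{-k}.
$$
At least half of the residues lie outside $Z$, and all residue--label
pairs occur equally often in $L_j$. Therefore, by~\eqref{eq:S},
\[
|U|\ge2^{-k-1}\cdot kb^jT=4kb^{j-1}T\ge2|S|+2T.\qedhere
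\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that Construction~\ref{con} has a partition into fewer than
$\ell(r)=k^2q/4$ monochromatic paths, and take $U$ and $S$ from
Lemma~\ref{lem:key}. Every vertex of $U$ is next to a vertex of $S$ on
its path, and every vertex of $S$ is next to at most two vertices. So
$|U|\le2|S|$, a contradiction. Hence $\ppath(r)\ge\ell(r)$. The second
assertion follows because $\log\log r=o(\sqrt{\log r})$.
\end{proof}

\subsection{Uncovered vertices and regular graphs}

The other two results are read off from the same lemma.

\begin{proof}[Proof of Theorem~\ref{thm:uncovered}]
Construction~\ref{con} has $n=mT$ vertices, and there are infinitely
many choices for $T$. Apply Lemma~\ref{lem:key} to a family of fewer
than $\ell(r)$ vertex-disjoint monochromatic paths. As above, the paths
cover at most $2|S|$ vertices of $U$. They therefore miss at least
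$2T=2n/m\ge n/r$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Suppose that Construction~\ref{con} has a partition into fewer than
$\ell(r)$ pieces, each a single vertex or $d$-regular, and apply
Lemma~\ref{lem:key}. In the union of the pieces, every vertex of $U$ has
$d$ neighbours in $S$, while every vertex of $S$ has degree at most $d$.
Thus $|U|\le|S|$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

By Theorem~\ref{thm:uncovered} and~\cite{GRSS}, the number of
monochromatic paths or cycles needed to partition large
$r$-edge-coloured complete graphs is, in the worst case, between
$\Omega(r\sqrt{\log r})$ and $O(r\log r)$. Li and Wang~\cite{LW}
conjecture that both $\ppath(r)$ and $\pcyc(r)$ have order $r\log r$,
and our argument does not settle this.

The square root arises as follows. To gain a factor of order $k$, we use
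$k$ layers whose sizes grow by a factor exponential in $k$. This takes
$2^{\Theta(k^2)}$ classes, and the labels can be injective only if there
are at most $q$ classes. A first step towards the conjecture would be to
get past this restriction.

\begin{problem}
Is $\ppath(r)/(r\sqrt{\log r})$ unbounded?
\end{problem}

\begin{thebibliography}{9}

\bibitem{EGP}
P.~Erd\H{o}s, A.~Gy\'arf\'as, and L.~Pyber,
\emph{Vertex coverings by monochromatic cycles and trees},
J. Combin. Theory Ser. B \textbf{51} (1991), 90--95.

\bibitem{GG}
L.~Gerencs\'er and A.~Gy\'arf\'as,
\emph{On Ramsey-type problems},
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967),
167--170.

\bibitem{Gyarfas}
A.~Gy\'arf\'as,
\emph{Covering complete graphs by monochromatic paths},
Irregularities of Partitions, Algorithms and Combinatorics, vol.~8,
Springer, Berlin, 1989, pp.~89--91.

\bibitem{Survey}
A.~Gy\'arf\'as,
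\emph{Vertex covers by monochromatic pieces---a survey of results and
problems},
Discrete Math. \textbf{339} (2016), 1970--1977.

\bibitem{GRSS}
A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N.~S\'ark\"ozy, and E.~Szemer\'edi,
\emph{An improved bound for the monochromatic cycle partition number},
J. Combin. Theory Ser. B \textbf{96} (2006), 855--873.

\bibitem{LW}
H.~Li and L.~Wang,
\emph{Superlinear lower bounds for monochromatic path partitions},
arXiv:2608.09895 (2026).

\bibitem{LiuWu}
Z.~Liu and C.~Wu,
\emph{Four-colour counterexamples for monochromatic path partitions},
arXiv:2611.06362 (2026).

\bibitem{Pok}
A.~Pokrovskiy,
\emph{Partitioning edge-coloured complete graphs into monochromatic
cycles and paths},
J. Combin. Theory Ser. B \textbf{106} (2014), 70--97.

\bibitem{SS}
G.~N.~S\'ark\"ozy and S.~M.~Selkow,
\emph{Vertex partitions by connected monochromatic $k$-regular graphs},
J. Combin. Theory Ser. B \textbf{78} (2000), 115--122.

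\end{thebibliography}

\end{document}
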